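# Speed two is the threshold for non-preemptively scheduling interval-constrained jobs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $n$ jobs with release times and deadlines can be scheduled non-preemptively on $m$ identical machines. How much faster must the machines be so that a schedule can also be found efficiently? Im et al. (2015) achieved speed $2+\varepsilon$ in quasi-polynomial time. We show that the constant 2 is optimal. For every $s<2$, it is NP-hard to distinguish instances that are feasible at unit speed from instances that are infeasible at speed $s$, even if $m$ and all processing times are bounded by constants depending only on $s$. Conversely, we reach speed exactly 2 in polynomial time whenever the processing times are bounded, for any number of machines. We also show that, for every $m$, it is NP-hard to distinguish instances that fit on $m$ machines from instances that need $2m$ machines even at a given speed below $3/2$. Hence, unless P = NP, machine minimization has no asymptotic approximation ratio below 2.

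**Keywords:** release times and deadlines · resource augmentation · machine minimization · hardness of approximation · bounded processing times

## 1 Introduction

We consider the basic feasibility problem of scheduling with time windows.

> **Interval-Constrained Scheduling**
>
> *Input:* A number $m$ of identical machines and $n$ jobs, where job $j$ has an integer release time $t_j$, deadline $d_j$, and processing time $p_j\ge1$.
>
> *Question:* Can every job $j$ be run without interruption for $p_j$ time units inside its *time window* $[t_j,d_j]$, with no two jobs overlapping on a machine?

The problem is strongly NP-hard for $m=1$ (Garey and Johnson 1979). If the deadlines have to be kept, an efficient algorithm can be granted two kinds of extra resources.

**Faster machines.** On a machine of *speed* $s$, job $j$ takes $p_j/s$ time units (Kalyanasundaram and Pruhs 2000). Given a yes-instance, we ask for a schedule on $m$ machines of speed $s$. If all jobs have the same window, this amounts to approximating the makespan, and every speed $s>1$ is achievable in polynomial time (Hochbaum and Shmoys 1987).

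**More machines.** Given a yes-instance, we ask for a schedule on $m'\ge m$ machines. This amounts to approximating *machine minimization*.

Im et al. (2015) showed that roughly doubling either resource is enough. In quasi-polynomial time, they schedule any yes-instance on $m$ machines of speed $2+\varepsilon$, or on $2m$ machines of speed $1+\varepsilon$. This leaves the possibility that speed $1+\varepsilon$ suffices without extra machines, as it does for a common window. We prove that neither factor 2 can be lowered.

**Table 1.** Complexity of scheduling an instance that is feasible on $m$ unit-speed machines. Here, $\Delta=p_{\max}/p_{\min}$, and factors polynomial in the input size are omitted.

| Machines and speed allowed | Complexity |
|---|---|
| $m$ machines, speed $s<2$ | NP-hard, even for suitable constant $m$ and $p_{\max}$ (Theorem 3.1) |
| $m+o(m)$ machines, speed $s<2$ | NP-hard (Theorem 4.1) |
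| $2m-1$ machines, speed $s<3/2$ | NP-hard for every $m\ge1$ (Theorem 4.1) |
| $m$ machines of speed 2, or $2m$ of speed 1 | time $n^{O(p_{\max})}$ (Theorem 5.1) |
| $m$ machines of speed $2+\varepsilon$, or $2m$ of speed $1+\varepsilon$ | quasi-polynomial time (Im et al. 2015); time $n^{O(\varepsilon^{-1}\log 2\Delta)}$ (Theorem 5.1) |

**Related work.** For one machine, Bansal et al. (2007) achieve constant speed in polynomial time. For machine minimization at unit speed, Chuzhoy et al. (2004) gave an $O((\log n/\log\log n)^{1/2})$-approximation, and Yaw (2026) lowered the exponent to $1/3$. Mohammadi and Salavatipour (2026) treat restricted processing times.

The best lower bound on the speed that we can derive from the literature is $9/8$. It comes from restricted assignment with interval restrictions (Maack and Jansen 2020; Maack et al. 2022), by laying out the machines of that problem one after another on the time axis. This route cannot lead to 2, since Maack et al. (2022) also give a $(2-1/24)$-approximation for that problem. Super-constant lower bounds are known if each job comes with an arbitrary list of admissible intervals (Chuzhoy and Naor 2006; Im et al. 2015), but they do not apply to time windows.

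Cieliebak et al. (2004) and van Bevern et al. (2017) studied exact algorithms for windows that are short compared to the processing times. The latter proposed the maximum and minimum processing time as further parameters. Elffers and de Weerdt (2014) proved NP-hardness on one machine for any two fixed processing times greater than one. We borrow from their reduction the use of separator jobs and of two job lengths with nested windows. Their gadgets rely on exact fits, whereas ours must keep working when every job shrinks to little more than half its length.

**Our contributions.** Section 3 contains the main result: every speed below 2 is NP-hard to achieve. Speed $2-\varepsilon$ is hard already on $O(\varepsilon^{-1}\log\varepsilon^{-1})$ machines and with bounded processing times. Thus, the combined parameter $m+p_{\max}$ does not help to get below 2. The main new tool is a gadget that enforces the same knapsack constraint at speed 1 and at speed $2-\varepsilon$.

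Section 4 gives lower bounds for algorithms that may also use extra machines. Section 5 gives an algorithm with speed exactly 2 that runs in polynomial time on the class of instances shown hard in Section 3. Table 1 summarizes the results.

## 2 Preliminaries

**Schedules.** An *$(m,s)$-schedule* assigns to each job $j$ an open interval of length $p_j/s$ inside $[t_j,d_j]$ so that no point lies in more than $m$ of these intervals. The intervals can then be distributed greedily over $m$ machines. A job *covers* the points of its interval. By $\operatorname{opt}_s(I)$ we denote the least $m$ for which the jobs of $I$ have an $(m,s)$-schedule.

All speeds are at least 1 and all logarithms are binary. We allow rational times in constructions and scale them to integers at the end.

**Hardness.** It is *strongly NP-hard to distinguish* two properties if a polynomial-time reduction maps the yes-instances of an NP-hard problem to instances with the first property, maps its no-instances to instances with the second, and outputs only polynomially bounded integers.

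**Barriers.** A *barrier of height $h$* at time $x$ is the additional constraint that at most $m-h$ jobs cover $x$. A *wall* is a barrier of height $m$. Below speed 2, barriers can be simulated by short jobs.

**Lemma 2.1.** *Let $s<s'$ and $s<2$. Let $I$ be an instance with barriers, and let $\eta>0$ be such that any two barriers are at least $2\eta$ apart and $2\eta\le(1-s/s')p_j$ for all jobs $j$. Obtain $I'$ by decreasing all processing times by $2\eta$ and then replacing each barrier, of height $h$ at $x$, by $h$ jobs with window $[x-\eta,x+\eta]$ and processing time $2\eta$.*

(i) *If $I$ has an $(m,1)$-schedule, then so has $I'$.*

(ii) *If $I'$ has an $(m,s)$-schedule, then $I$ has an $(m,s')$-schedule.*

*Proof.* (i) Shorten every interval by $\eta$ at both ends. If a shortened interval meets $(x-\eta,x+\eta)$, then the original interval contained $x$. Hence at most $m-h$ shortened intervals meet $(x-\eta,x+\eta)$, which leaves room for the $h$ new jobs. New jobs of different barriers do not overlap.

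(ii) Each new job runs for $2\eta/s>\eta$ time units and thus covers the position of its barrier. So the old jobs respect all barriers. Their intervals have length $(p_j-2\eta)/s\ge p_j/s'$ and can be shortened to $p_j/s'$. ∎

## 3 A hardness result for every speed below two

This section is devoted to the following theorem.

**Theorem 3.1.** *Let $k\ge8$ be an integer, let $s<2k/(k+6)$, and let $m\ge640k\lceil\log k\rceil$. It is strongly NP-hard to distinguish*
$$\operatorname{opt}_1(I)\le m\qquad\text{from}\qquad\operatorname{opt}_s(I)>m,$$
*even if $p_{\max}$ is bounded by a constant depending only on $k$ and $s$.*

Since $2k/(k+6)$ tends to 2, the theorem applies to every $s<2$.

The proof has two parts. We first give a reduction that assumes a gadget called a switch. Then we build switches for speeds close to 2.

A switch offers room to jobs from outside, which we call *guests*. Guests are *large* or *small*, with one fixed processing time for each kind.

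**Definition 3.2 (Switch).** Fix $m$, a speed $s'$, and an integer $C$. An *$(L,R)$-switch* is a set of jobs and barriers in a time interval. It has walls at both ends and at an inner point, its *center*, which splits it into a left and a right *half*. It satisfies the following.

- **(S1)** Its jobs have an $(m,1)$-schedule together with one large guest in the left half and $R$ small guests in the right half. They also have one together with $L$ small guests in the left half and one large guest in the right half.
- **(S2)** In every $(m,s')$-schedule of its jobs together with any guests, the switch contains at most one large guest. The left half contains at most $L+C$ small guests and the right half at most $R+C$. A half that contains a large guest contains at most $C$ small guests.

A *switch family for $(m,s')$* consists of an $(L,R)$-switch for all positive integers $L$ and $R$, all with the same $C$ and the same two kinds of guests. The switches must have length $O(L+R)$ and be computable in time polynomial in $L+R$. All times and processing times must be multiples of a fixed rational *unit*, and the processing times must be bounded by a constant.

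We reduce from the following problem, which is NP-hard even with numbers written in unary (Garey and Johnson 1979).

> **Bin Packing**
>
> *Input:* Positive integers $a_1,\dots,a_r$, a volume $V$, and a number $B\le r$ of bins.
>
> *Question:* Can the items $1,\dots,r$ be put into $B$ bins so that the sizes $a_i$ in each bin sum to at most $V$?

A switch stores one bit, namely the side of its large guest. The reduction has one stage per bin. In stage $b$, two switches record whether item $i$ is packed before and after bin $b$ is filled. Large guests pass these bits on to the next stage. Small guests limit the total size of the items whose bit changes within a stage. We use so many small guests that the error terms $C$ do not matter.

**Construction 3.3.** Let $A:=\sum_i a_i$. We may assume $V\le A$. Put
$$W:=2A+1,\qquad K:=4rC+1.$$
For each bin $b$ and item $i$, let $X_{b,i}$ be a $(K(W+a_i),KW)$-switch and let $Y_{b,i}$ be a $(KW,K(W+a_i))$-switch. *Stage $b$* is the sequence
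$$X_{b,r},\dots,X_{b,1},\,Y_{b,1},\dots,Y_{b,r}.$$
Place stages $1,\dots,B$ from left to right, with consecutive switches sharing a wall. Add the following guests.

(a) For each $i$, add a large guest whose window is the left half of $X_{1,i}$, and one whose window is the right half of $Y_{B,i}$.

(b) For $b<B$ and $1\le i\le r$, let $Q_{b,i}$ extend from the center of $Y_{b,i}$ to the center of $X_{b+1,i}$. Let $Q_{b,0}$ be the union of the $2r$ switches $Y_{b,1},\dots,Y_{b,r},X_{b+1,r},\dots,X_{b+1,1}$. For each $i\in\{1,\dots,r\}$, add one large guest with window $Q_{b,i}$ and one with window $Q_{b,i-1}$.

(c) For $b\le B$ and $1\le i\le r$, let $U_{b,i}$ extend from the center of $X_{b,i}$ to the center of $Y_{b,i}$. Let $U_{b,r+1}$ be the whole stage. For each $i\in\{1,\dots,r\}$, add $KW$ small guests with window $U_{b,i}$ and $KW$ with window $U_{b,i+1}$. Finally, add $K(A-V)$ small guests with window $U_{b,r+1}$. ∎

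Before proving correctness, we record some counts. Suppose that each switch contains exactly one large guest. Its *state* is 0 if that guest is in the left half and 1 otherwise. Write $x_{b,i}$ and $y_{b,i}$ for the states of $X_{b,i}$ and $Y_{b,i}$.

The *supply* of a half is 0 if it contains the large guest. Otherwise, it is $L$ for a left half and $R$ for a right half. The right half of $X_{b,i}$ and the left half of $Y_{b,i}$ together supply
$$KW(1-x_{b,i}+y_{b,i}),\tag{1}$$
and all four halves of these two switches together supply
$$K\bigl(2W+a_i(1+x_{b,i}-y_{b,i})\bigr).\tag{2}$$
Thus, the supply of stage $b$ is
$$K\Bigl(2rW+A-\sum_i a_i(y_{b,i}-x_{b,i})\Bigr).\tag{3}$$
On the demand side, for $i\le r$, exactly $(2i-1)KW$ small guests have their window inside $U_{b,i}$. The whole stage has $K(2rW+A-V)$ small guests.

**Lemma 3.4.** *For a yes-instance of Bin Packing, the output of Construction 3.3 has an $(m,1)$-schedule.*

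*Proof.* Fix a packing. Set $x_{b,i}=1$ if and only if item $i$ is in one of the bins $1,\dots,b-1$. Set $y_{b,i}=1$ if and only if it is in one of the bins $1,\dots,b$. Schedule every switch according to its state, using (S1). It remains to assign the guests to the places that these schedules provide.

The guests in (a) fit because $x_{1,i}=0$ and $y_{B,i}=1$.

For (b), we have $y_{b,i}=x_{b+1,i}$. So one of the two places for large guests in $Y_{b,i}$ and $X_{b+1,i}$ lies in $Q_{b,i}$, and both lie in $Q_{b,i-1}$. They take the two guests added for $i$.

For (c), we have $x_{b,i}\le y_{b,i}$. By (1) and (2), the supply inside $U_{b,i}$ is at least $KW+2(i-1)KW=(2i-1)KW$. By (3), the supply of the stage is at least $K(2rW+A-V)$. The windows $U_{b,1}\subseteq\dots\subseteq U_{b,r+1}$ are nested, so we can place the small guests greedily in this order. ∎

**Lemma 3.5.** *If the output of Construction 3.3 has an $(m,s')$-schedule, then the input is a yes-instance of Bin Packing.*

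*Proof.* Because of the walls, every guest runs inside one half of one switch. There are as many large guests as switches. By (S2), each switch contains exactly one, so states and supplies are defined. By (a), $x_{1,i}=0$ and $y_{B,i}=1$.

For $i\ge1$, the interval $Q_{b,i}$ contains the windows of $2(r-i)+1$ large guests but only $2(r-i)$ whole switches. Hence a large guest lies in the right half of $Y_{b,i}$ or in the left half of $X_{b+1,i}$. That is,
$$x_{b+1,i}\le y_{b,i}.\tag{4}$$

A stage has $4r$ halves. By (S2), the number of small guests in any set of these halves exceeds their supply by at most $4rC<K$.

Suppose that $x_{b,i}=1$ and $y_{b,i}=0$. By (1) and (2), the number of small guests in $U_{b,i}$ is then less than
$$K\bigl(2(i-1)W+2A\bigr)+K=(2i-1)KW,$$
which is too few. Therefore $x_{b,i}\le y_{b,i}$ for all $b$ and $i$.

Comparing (3) with the number of small guests of the stage gives $\sum_i a_i(y_{b,i}-x_{b,i})<V+1$. By integrality,
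$$\sum_i a_i(y_{b,i}-x_{b,i})\le V.\tag{5}$$

Put item $i$ into the first bin $b$ with $y_{b,i}=1$. Then $x_{b,i}=0$, by (a) if $b=1$ and by (4) otherwise. So each item $i$ in bin $b$ contributes $a_i$ to (5). As no term of (5) is negative, the packing is feasible. ∎

**Proposition 3.6.** *Suppose that a switch family for $(m,s')$ exists, and let $s<\min\{s',2\}$. Then it is strongly NP-hard to distinguish $\operatorname{opt}_1(I)\le m$ from $\operatorname{opt}_s(I)>m$. This holds with $p_{\max}$ bounded in terms of $s$, $s'$, and the unit and largest processing time of the family.*

*Proof.* Apply Construction 3.3 to a unary Bin Packing instance. The output has polynomial size and length. Let $u$ be the unit of the family, and apply Lemma 2.1 with $\eta=u/c$ for a fixed integer $c\ge2/(1-s/s')$. Divide all numbers by $\eta$ and shift time to start at 0. The result has integer data, polynomially bounded deadlines, and bounded processing times. Correctness follows from Lemmas 2.1, 3.4, and 3.5. ∎

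It remains to build the switches. The difficulty is that a job confined to a place that it fills at speed 1 fills only about half of that place at speed $2-\varepsilon$. All we know is that it covers a tiny *core* near the midpoint.

We therefore measure a job by the number of barriers it covers, and we put almost all barriers into the cores. Then a job has nearly the same measure at both speeds. To bound the total measure, we connect consecutive barriers by jobs that must cover one of the two. This works near speed 2 only if the distance between consecutive barriers changes slowly. But slow geometric growth is enough to get from one core to the next with logarithmically many barriers.

For the rest of this section, fix $k$ and $m$ as in Theorem 3.1 and let
$$\delta:=\frac1k,\qquad s':=\frac{2k}{k+6},\qquad M:=80k\lceil\log k\rceil,\qquad D:=4M-1,\qquad\mu:=\frac{\delta^2}{M}.$$
Note that $1/s'=1/2+3\delta$, that $\delta\le1/8$, and that $2D\le m$.

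**Construction 3.7 (Cell).** A *cell* has a length $\ell\in\{1,2\}$ and three *weights* from $\{1,2,3\}$. Up to translation, it is the interval $[0,\ell]$ with walls at both ends. Its left, middle, and right *seats* are
$$(0,\delta),\qquad(\delta,\ell-\delta),\qquad(\ell-\delta,\ell),$$
and they receive the three weights in this order. The *core* of a seat with midpoint $c$ and weight $w$ is $[c,c+w\delta^2)$. It lies inside the seat.

Let $Z$ be the union of the three cores, and define
$$\varphi(z):=\mu+\delta\operatorname{dist}(z,Z),\qquad z_0:=0,\qquad z_{i+1}:=z_i+\varphi(z_i).$$
Let $N$ be the largest index with $z_{N+1}\le\ell$. Put a barrier of height $m-D$ at each of $z_1,\dots,z_N$. We call these points *gates*, so that each gate may be covered by at most $D$ jobs.

For each $i\in\{1,\dots,N-1\}$, add $D$ jobs, the *$i$-shuttles*, with window $[z_{i-1},z_{i+2}]$ and processing time
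$$q_i:=\min\{z_{i+1}-z_{i-1},\;z_{i+2}-z_i\}.\qquad∎$$

We first verify that most gates lie in the cores.

**Lemma 3.8.** *A core of weight $w$ contains exactly $wM$ gates. Fewer than $M$ gates lie outside the cores.*

*Proof.* Consider a core $[c,c+wM\mu)$, and let $z_i$ be the last point of the sequence with $z_i<c$. Then
$$c\le z_{i+1}\le z_i+\mu+\delta(c-z_i)<c+\mu.$$
Inside the core, the sequence advances in steps of $\mu$. So exactly $wM$ of its points lie in the core. Each of them is a gate, since its successor is at most $\ell-\delta/2+3\delta^2+\mu\le\ell$.

Say that a gate $z\notin Z$ has *class* $e\in\{0,1,\dots\}$ if $2^e\mu\le\varphi(z)<2^{e+1}\mu$. Such a gate has distance less than $2^{e+1}k\mu$ from $Z$. So it lies in one of the six closed intervals of this length that adjoin the cores. Gates of class $e$ are at least $2^e\mu$ apart. Hence there are at most $6(2k+1)\le13k$ of them.

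Throughout the cell, $\varphi/\mu\le1+2kM$. The number of classes is therefore at most
$$1+\log(1+2kM)\le\log(5kM)\le\log(400k^3)\le6\log k.$$
In total, at most $78k\log k<M$ gates lie outside $Z$. ∎

**Lemma 3.9.** *At any speed up to $s'$, every $i$-shuttle covers $z_i$ or $z_{i+1}$.*

*Proof.* Let $g_i:=z_{i+1}-z_i=\varphi(z_i)$. The function $\varphi$ is $\delta$-Lipschitz, so $|g_{i+1}-g_i|\le\delta g_i$. Thus, each of two consecutive gaps is at least $1-\delta$ times the other.

Let $g:=\max\{g_{i-1},g_i,g_{i+1}\}$. All three gaps are at least $(1-\delta)^2g\ge(1-2\delta)g$, and hence
$$\frac{q_i}{s'}\ge2(1-2\delta)g\Bigl(\frac12+3\delta\Bigr)=(1+4\delta-12\delta^2)g>g.$$
So the shuttle fits into none of the three gaps that make up its window. ∎

The next lemma says that a cell is a knapsack of capacity 3 at both speeds.

**Lemma 3.10.** *Every cell has the following properties.*

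(i) *For any set of seats of total weight at most 3, the shuttles have an $(m,1)$-schedule together with one additional job filling each of these seats.*

(ii) *Consider an $(m,s')$-schedule of the shuttles and any additional jobs. Charge some of the additional jobs, each with the weight of a core that it covers entirely. Then the total charge is at most 3.*

*Proof.* (i) Let $b_i:=1$ if $z_i$ lies in a chosen seat, and $b_i:=0$ otherwise. Let $f_i:=b_1+\dots+b_i$, with $f_0=0$. By Lemma 3.8,
$$0\le f_i\le3M+(M-1)=D.$$
Run $f_i$ of the $i$-shuttles inside $(z_i,z_{i+2})$ and the other $D-f_i$ inside $(z_{i-1},z_{i+1})$. They fit by the choice of $q_i$. By Lemma 3.9, the former cover exactly the gate $z_{i+1}$ and the latter exactly the gate $z_i$.

For $i<N$, gate $z_i$ is covered by $f_{i-1}+(D-f_i)+b_i=D$ jobs. Gate $z_N$ is covered by $f_{N-1}+b_N=f_N\le D$ jobs. No job covers a wall.

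Finally, every job covers some gate. So a job that covers a point other than a gate also covers the nearest gate to the left or the nearest gate to the right of that point. Hence every point is covered by at most $2D\le m$ jobs.

(ii) Count the pairs of a job and a gate that it covers. There are at most $ND$ pairs. By Lemma 3.9, the shuttles account for at least $(N-1)D$ of them. This leaves at most $D<4M$ pairs for the additional jobs. By Lemma 3.8, a job with charge $w$ accounts for at least $wM$ pairs. The total charge is thus an integer less than 4. ∎

We now assemble switches from cells.

**Construction 3.11.** Small guests have processing time $1-2\delta$, and large guests have processing time $2-2\delta$. The $(L,R)$-switch consists of the following cells, from left to right:

- $L$ *short* cells of length 1 with weights $(1,2,3)$,
- two *long* cells of length 2 with weights $(1,3,1)$,
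- $R$ *short* cells of length 1 with weights $(3,2,1)$.

Consecutive cells share a wall, and the center is the wall between the long cells. For each wall $z$ between two cells of the switch, add a *link* job with window $[z-\delta,z+\delta]$ and processing time $\delta$. ∎

**Lemma 3.12.** *Construction 3.11 yields a switch family for $(m,s')$ with $C=4m$.*

*Proof.* There are only three kinds of cells, and their times are rational numbers depending only on $k$. So the requirements on length, computability, unit, and processing times hold. The arrangement of weights is symmetric, so it suffices to treat a large guest on the left.

(S1) Put the large guest into the middle seat of the left long cell. Put a small guest into the middle seat of each short cell on the right. Run the central link to the right of its wall and every other link to the left of its wall. Each of these jobs fills one seat. The occupied weight is

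- $3$ in each short cell on the left,
- $3$ in the left long cell,
- $1+1$ in the right long cell, and
- at most $2+1$ in each short cell on the right.

Lemma 3.10(i) completes the schedule.

(S2) A link cannot cover its wall, so it runs inside one of the two seats next to that wall. It takes time $\delta/s'=\delta/2+3\delta^2$ and therefore covers the core of that seat.

For $\ell\in\{1,2\}$, a guest with processing time $\ell-2\delta$ takes time
$$(\ell-2\delta)\Bigl(\frac12+3\delta\Bigr)\ge\frac\ell2+2\delta-6\delta^2\ge\frac\ell2+3\delta^2.$$
So a small guest in a short cell covers the middle core. A large guest fits only into a long cell, and there it covers the middle core. Moreover, a small guest takes more than half a time unit, so a long cell contains fewer than $4m=C$ small guests.

Now we apply Lemma 3.10(ii). A short cell contains at most one small guest, which gives the bounds $L+C$ and $R+C$. A long cell with a large guest contains neither a link nor a second large guest. The central link runs in one of the long cells, so the switch contains at most one large guest.

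Suppose that the left long cell contains a large guest. The link at its left wall then runs in the right seat of the adjacent short cell. This seat has weight 3. So that cell contains no small guest, and the link at its own left wall, if there is one, runs in the next cell to the left. By induction, no short cell on the left contains a small guest. The left half thus contains at most $C$ small guests. ∎

*Proof of Theorem 3.1.* Combine Lemma 3.12 with Proposition 3.6. The unit and the processing times of the family depend only on $k$. ∎

**Remark 3.13.** The theorem carries over to every nonnegative objective that is zero exactly when all deadlines are met, such as total tardiness or the number of tardy jobs. Unless P = NP, no polynomial-time algorithm for arbitrary $m$ with speed $s<2$ is within any finite factor of the unit-speed optimum.

**Remark 3.14.** The long windows of the guests are necessary unless P = NP. If $m$, $p_{\max}$, and the looseness $\max_j(d_j-t_j)/p_j$ are all constant, then the exact algorithm of van Bevern et al. (2017) runs in polynomial time.

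## 4 Hardness in the presence of extra machines

Theorem 3.1 does not yet exclude that a few extra machines make lower speeds achievable. Likewise, NP-hardness for one machine does not exclude an asymptotic approximation scheme for machine minimization. The next theorem rules out both.

**Theorem 4.1.**

(i) *For every $s<3/2$ and every $m\ge1$, it is strongly NP-hard to distinguish $\operatorname{opt}_1(I)\le m$ from $\operatorname{opt}_s(I)\ge2m$.*

(ii) *For every $s<2$, there is an $m_0$ such that, for every integer $q\ge1$, it is strongly NP-hard to distinguish $\operatorname{opt}_1(I)\le qm_0$ from $\operatorname{opt}_s(I)\ge q(m_0+1)$.*

We first build switches for a single machine. Afterwards, we multiply the gap by nesting instances.

**Construction 4.2.** Given $s'<3/2$, choose an integer $k\ge2$ with $s'<(3k-1)/(2k)$. Small guests have processing time $k$ and large guests $4k$. In this construction, a *cell* is just the interval between two consecutive walls.

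We describe the right half of the $(L,R)$-switch from the center outwards. It begins with a *long cell* of length $4k$, followed by $R$ groups of *short cells*. Each group consists of a *host* of length $2k$ and then $k$ *relays* of lengths $k+1,k+2,\dots,2k$. The left half is the mirror image, with $L$ groups.

Any two adjacent cells share a *link* job, whose window is their union. The link between the two long cells has processing time $2k$. Every other link is the *outer link* of the cell nearer to the center and the *inner link* of the other cell. The processing time of the outer link is

- $2k$ for a long cell,
- $k$ for a host, and
- $\ell$ for a relay of length $\ell$.

The outermost cell of a half has no outer link. ∎

Thus, the inner link of a host has processing time $2k$, and that of a relay of length $\ell$ has processing time $\ell-1$.

**Lemma 4.3.** *Construction 4.2 yields a switch family for $(1,s')$ with $C=7$.*

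*Proof.* Only (S1) and (S2) need an argument.

(S1) In one half, run the large guest in the long cell, and let every short cell run its inner link. In the other half, let every cell run its outer link. The long cell of that half also takes the central link, and each of its hosts also takes a small guest. No cell receives more work than its length.

(S2) A cell of length $\ell$ processes work at most $s'\ell<3\ell/2$. So a large guest fits only into a long cell, and there it excludes every link and every other large guest. Because of the central link, the switch contains at most one large guest. A long cell contains at most five small guests, and a short cell at most two.

All jobs have processing time at least $k$. We claim that a short cell running its inner link runs nothing else. For a host, this holds because $2k+k>2ks'$. For a relay of length $\ell\le2k$, it holds because
$$\frac{\ell-1+k}{\ell}\ge1+\frac{k-1}{2k}>s'.$$
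In particular, if a short cell runs its inner link, then so does the next cell outwards.

Hence the short cells of a half consist of an initial segment of cells that do not run their inner links, followed by cells without guests. Every cell of the initial segment, except possibly its last, runs its outer link. Such a cell has room for no guest if it is a relay, and for at most one if it is a host. So the right half contains at most $R+2+5$ small guests, and the left half at most $L+2+5$.

If a half contains a large guest, then its first short cell runs its inner link. The initial segment is then empty, and the half contains at most five small guests. ∎

Nested layers of jobs have been used for lower bounds before (Chuzhoy et al. 2004; Chuzhoy and Naor 2006). We need the following simple form.

**Lemma 4.4.** *Fix $s<s'$ and an integer $q\ge1$. From an instance $I$ with integer data and windows in $[0,H]$, one can compute an instance $I_q$ with*
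$$\operatorname{opt}_1(I_q)\le q\operatorname{opt}_1(I)\qquad\text{and}\qquad\operatorname{opt}_s(I_q)\ge q\operatorname{opt}_{s'}(I).$$
*The running time and all integers in $I_q$ are polynomial in $|I|+H$.*

*Proof.* Fix an integer $c>0$ with $2/c\le1/s-1/s'$, and cut $[0,H]$ into $cH$ pieces of length $1/c$. Let $I_1:=I$. For $q>1$, let $I_q$ consist of $I$ and, in each piece, a copy of $I_{q-1}$ scaled by $1/(cH)$. Multiplying by $(cH)^{q-1}$ at the end gives polynomially bounded integers.

We prove both inequalities by induction on $q$. They are clear for $q=1$. Copies in different pieces can use the same machines, which gives the upper bound.

For the lower bound, take a schedule of $I_q$ at speed $s$. Shrink the interval of each job $j$ of $I$ symmetrically to length $p_j/s'$. Since $p_j\ge1$, this removes at least $1/c$ at each end. Some point lies in at least $\operatorname{opt}_{s'}(I)$ of the shrunken intervals. The original intervals of these jobs all contain a whole piece that contains this point. By induction, some point of that piece is covered by at least $(q-1)\operatorname{opt}_{s'}(I)$ jobs of its copy of $I_{q-1}$. In total, that point is covered by at least $q\operatorname{opt}_{s'}(I)$ jobs. ∎

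*Proof of Theorem 4.1.* (i) Choose $s<s_1<s_2<3/2$. Lemma 4.3 gives a switch family for $(1,s_2)$. By Proposition 3.6, it is strongly NP-hard to distinguish $\operatorname{opt}_1(I)\le1$ from $\operatorname{opt}_{s_1}(I)\ge2$. Apply Lemma 4.4 with speeds $s<s_1$ and $q=m$.

(ii) Choose $s<s_1<2$. By Theorem 3.1, there is an $m_0$ for which it is strongly NP-hard to distinguish $\operatorname{opt}_1(I)\le m_0$ from $\operatorname{opt}_{s_1}(I)\ge m_0+1$. Apply Lemma 4.4 with speeds $s<s_1$. ∎

## 5 An algorithm for speed two

The instances of Theorem 3.1 have bounded processing times. We now show that such instances become tractable as soon as the speed reaches 2.

**Theorem 5.1.** *Given an instance $I$ with $n\ge2$ jobs, one can either correctly report that $\operatorname{opt}_1(I)>m$ or compute*

(i) *an $(m,2)$-schedule and a $(2m,1)$-schedule, in $n^{O(p_{\max})}\operatorname{poly}(|I|)$ time;*

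(ii) *an $(m,2+\varepsilon)$-schedule and a $(2m,1+\varepsilon)$-schedule, in $n^{O(\varepsilon^{-1}\log2\Delta)}\operatorname{poly}(|I|)$ time, where $0<\varepsilon\le1$ and $\Delta=p_{\max}/p_{\min}$.*

The algorithm chooses time *slots* that fit on $m$ machines, such that the jobs can be assigned to slots of their own length with at most two jobs per slot. Dynamic programming over aligned intervals, with approximate counts whose error is paid for by extra resources, is the approach of Im et al. (2015). Our addition is Lemma 5.2, which needs only $O(\log n)$ bits of state per job length. It tracks slots at geometrically growing distances, as do the histograms of Datar et al. (2002).

Consider a directed graph with layers $1,\dots,\nu$ in which each vertex carries an interval. We say that it *accepts* a sequence $z_1\le\dots\le z_\nu$ if it has a path $v_1,\dots,v_\nu$ through the layers such that each $z_i$ lies in the interval of $v_i$.

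**Lemma 5.2.** *Let $\nu$ jobs be given, each with a nonempty interval $[\alpha_j,\beta_j]$ of admissible start times. In polynomial time, one can build a layered graph with $(\nu+1)^{O(1)}$ vertices and the following properties.*

(i) *For any choice of admissible start times, it accepts their sorted list.*

(ii) *If it accepts $z_1\le\dots\le z_\nu$, then each job $j$ can be assigned an index $i$ with $z_i\in[\alpha_j,\beta_j]$ so that no index is used more than twice.*

*Proof.* Let $H:=\lceil\log(\nu+1)\rceil$. Extend any sorted sequence by $z_0:=-\infty$ and $z_i:=+\infty$ for $\nu<i\le2^H$. For $i<i'$, let
$$T(i,i'):=\{j\mid z_i<\alpha_j\text{ and }\beta_j<z_{i'}\}.$$
We describe a certificate for these sets being small, and then turn it into a graph.

*The certificate.* A *block of level* $h\in\{0,\dots,H\}$ is a pair $(i,i')$ of multiples of $2^h$ with $0\le i<i'\le2^H$ and $i'-i\le9\cdot2^h$. Blocks of different levels count as different. For $h<H$, rounding $i$ down and $i'$ up to multiples of $2^{h+1}$ gives a block of level $h+1$, called the *parent*. The only block of level $H$ is the *root*.

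A *labeling* gives each block other than the root a label $(e,e')\in\{0,\dots,22\}^2$. It determines a job set $F$ for each block, from the root downwards. The root has all jobs. A block of level $h$ with label $(e,e')$ has the set of its parent, minus two subsets of that set:

- its *left discards*, the $e2^h$ jobs with smallest $\alpha_j$, and
- its *right discards*, the $e'2^h$ jobs with largest $\beta_j$.

Ties are broken by job number, and all jobs are discarded if there are not enough. The labeling *certifies* the sequence if every block $(i,i')$, of level $h$, satisfies the following.

- **(C1)** Its left discards have $\alpha_j\le z_i$, and its right discards have $\beta_j\ge z_{i'}$.
- **(C2)** Its set has size $|F|\le i'-i-1+2(2^h-1)$.

*Sorted admissible start times have a certificate.* Each job in $T(i,i')$ starts strictly between $z_i$ and $z_{i'}$, so $|T(i,i')|\le i'-i-1$. The root satisfies (C2) because $\nu\le2^H-1$.

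Proceed downwards. For a block $(i,i')$ of level $h$, let the parent's set contain $a$ jobs with $\alpha_j\le z_i$ and $a'$ jobs with $\beta_j\ge z_{i'}$. Choose $e:=\lfloor a/2^h\rfloor$ and $e':=\lfloor a'/2^h\rfloor$. By (C2), the parent's set has at most $22\cdot2^h$ jobs, so this is a valid label. Condition (C1) holds by construction. At most $2(2^h-1)$ jobs outside $T(i,i')$ escape being discarded, which gives (C2).

*A certified sequence admits the assignment in (ii).* Each block satisfies $T(i,i')\subseteq F$. Indeed, $T(i,i')$ is contained in the corresponding set $T$ of the parent, hence by induction in the parent's set $F$, and by (C1) none of its jobs is discarded.

Now take any $0\le i<i'\le\nu+1$ and let $g:=i'-i$. Let $h:=0$ if $g<8$. Otherwise, choose $h$ with $4\cdot2^h\le g<8\cdot2^h$. Rounding $i$ down and $i'$ up to multiples of $2^h$ gives a pair with difference at most $g+2(2^h-1)<10\cdot2^h$. This pair is therefore a block of level $h$, and its set contains $T(i,i')$. By (C2),
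$$|T(i,i')|\le g-1+4(2^h-1)\le2(g-1).\tag{6}$$

The indices $i$ with $z_i\in[\alpha_j,\beta_j]$ are consecutive. There is at least one, since otherwise $j$ would lie in some $T(i,i+1)$, which is empty by (6). If they all lie strictly between $i$ and $i'$, then $j\in T(i,i')$. Given any set of jobs, split the indices available to them into maximal runs of consecutive indices, and apply (6) to each run. This shows that there are at most twice as many jobs as available indices. Hall's theorem yields the assignment.

*The graph.* Call a block $(i,i')$ *active* at the indices $i,\dots,i'$. At any index, at most $\sum_{w=1}^9(w+1)=54$ blocks per level are active, and the parent of an active block is active. So the labels of the active blocks determine their sets.

For each index $i\in\{0,\dots,2^H\}$, create a layer whose vertices are those labelings of the active blocks that satisfy (C2). There are at most $23^{108H}=(\nu+1)^{O(1)}$ of them. A vertex carries the interval of values $z_i$ allowed by (C1) for the blocks that begin or end at $i$. Join vertices of consecutive layers if they agree on their common blocks. Each block is active at consecutive indices, so paths through all layers correspond to labelings that satisfy (C2).

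In layer 0 and in the layers after $\nu$, delete the vertices for which the prescribed infinite value violates (C1). Then delete every vertex that lies on no path through all layers, and keep layers $1,\dots,\nu$. The resulting graph accepts exactly the certified sequences. ∎

We now run these graphs for all job lengths at once. Suppose that each job $j$ has a *step* $\gamma_j\in\{\gamma,2\gamma,4\gamma,\dots,2^{G-1}\gamma\}$ with $p_j/\gamma_j\in\{1,\dots,\kappa\}$. A schedule is *aligned* if every job starts at a multiple of its step.

**Lemma 5.3.** *In $n^{O(\kappa G)}\operatorname{poly}(|I|)$ time, one can either correctly report that no aligned $(m,1)$-schedule exists or compute an $(m,2)$-schedule and a $(2m,1)$-schedule.*

*Proof.* We may assume $p_j\le d_j-t_j$ for all $j$. The *type* of job $j$ is $(\gamma_j,p_j)$, so there are at most $\kappa G$ types. For each type that occurs, build the graph of Lemma 5.2 with $[\alpha_j,\beta_j]=[t_j,d_j-p_j]$.

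Given an aligned schedule, go through the jobs of each machine in order. Move each job to the first multiple of its step that is neither before its release time nor before the completion of its predecessor. Afterwards, each start time is a multiple of $\gamma$ that lies at most $n(\kappa+1)2^{G-1}\gamma$ after some release time. Call these $n^{O(\kappa G)}$ times *candidates*.

We create slots in order of their start times. A *state* consists of

- the start time $t$ of the latest slot,
- for each type, the current vertex of its graph, or a mark that it has no slot yet, and
- the multiset of those slot end times that are later than $t$.

In the initial state, there are no slots and $t=-\infty$. A transition chooses a type, a next vertex $v$ in its graph, and a candidate $t'\ge t$. The candidate must lie in the interval of $v$ and be a multiple of the type's step. Moreover, fewer than $m$ stored end times may be later than $t'$. The transition creates a slot of this type starting at $t'$ and updates the state.

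For each of the $G$ steps, there are at most $\kappa$ possible end times later than $t$. So there are at most $(n+1)^{\kappa G}$ multisets for each $t$, and $n^{O(\kappa G)}$ states in total. By graph search, we test whether a state is reachable in which every type has arrived at its last layer.

If an aligned $(m,1)$-schedule exists, then such a state is reachable by Lemma 5.2(i). Conversely, a path to such a state yields slots of which at most $m$ overlap at any time. By Lemma 5.2(ii) and bipartite matching, we assign each job to a slot of its own length inside its window, with at most two jobs per slot. Running the two jobs one after the other gives an $(m,2)$-schedule. Running them side by side gives a $(2m,1)$-schedule. ∎

*Proof of Theorem 5.1.* (i) The data are integers, so rounding all start times down preserves feasibility. Apply Lemma 5.3 with $\gamma=G=1$ and $\kappa=p_{\max}$.

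(ii) Let $k:=\lceil8/\varepsilon\rceil$. Let $\gamma_j$ be the power of two, possibly with negative exponent, that satisfies $k\le p_j/\gamma_j<2k$. Replace $p_j$ by $p_j':=(\lfloor p_j/\gamma_j\rfloor-1)\gamma_j$. Then
$$p_j-\gamma_j\ \ge\ p_j'\ \ge\ \Bigl(1-\frac2k\Bigr)p_j\ \ge\ \frac{p_j}{1+\varepsilon/2}.$$
In an $(m,1)$-schedule of the original jobs, round each start time up to a multiple of $\gamma_j$. Each shortened job stays inside its old interval, so the shortened jobs have an aligned $(m,1)$-schedule.

Apply Lemma 5.3 with $\kappa=2k$ and $G\le\log\Delta+2$. The two resulting schedules give job $j$ intervals of length $p_j'/2\ge p_j/(2+\varepsilon)$ and $p_j'\ge p_j/(1+\varepsilon)$, respectively. ∎

## 6 Conclusion

Two is the exact speed threshold for Interval-Constrained Scheduling in two senses. Unless P = NP, it is the least speed that is achievable in polynomial time for every fixed bound on the processing times. Unless NP has quasi-polynomial-time algorithms, it is also the infimum of the speeds achievable in quasi-polynomial time. Similarly, at any speed strictly between 1 and $3/2$, the best machine factor achievable in quasi-polynomial time is 2, even asymptotically.

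Several questions remain. Our algorithm is not polynomial when $p_{\max}/p_{\min}$ is unbounded, and we do not know whether speed $2+\varepsilon$ is achievable in polynomial time in general. We also do not know whether speed 2 is achievable by a fixed-parameter algorithm for the parameter $p_{\max}$. Finally, for a fixed number $m$ of machines, our results place the threshold between $\max\{3/2,\ 2-O((\log m)/m)\}$ and 2. The case $m=1$ is of particular interest: by Lemma 4.4, strong NP-hardness of every speed below 2 on one machine would show that one of the two resources always has to be doubled.
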